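\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}

\title{Moments, Nodes, Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many rational points does it take to reproduce the first $n$ moments of a probability measure? With real points, about $n/2$ are enough. For the weight $e^{-x^2}$, Hausdorff used $n+1$ rational points in his 1909 work on Waring's problem, and Sawa and Uchida asked when fewer will do. We settle this question: the least possible number is exactly $n$.

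For every Hermite, Laguerre and Jacobi weight with rational parameters, we show that the least number is $n-O(\log n)$. The previous lower bounds were $n/2+O(1)$. The new bound is a case of a more general inequality: if a quadrature rule for such a weight has $m$ nodes, and all but $t$ of them lie in an affine image of the algebraic numbers of bounded degree, then its degree of exactness is at most $m+t+O(\log m)$. This is sharp for every $t$, up to the logarithmic term. We also determine the rational Waring rank of $(X^2+Y^2)^k$ to within $O(\log k)$, and exactly when $k$ is a power of two.
\end{abstract}

\section{Introduction}\label{sec-intro}

Replacing a measure by finitely many point masses with the same initial moments is a basic device in numerical analysis, in design theory and in the study of sums of powers. For a probability measure $\mu$ on the real line, with moments $\mu_k$, it amounts to solving
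\begin{equation}\label{eq-system}
\sum_{i=1}^m\lambda_i\,y_i^k=\mu_k\qquad(k=0,1,\ldots,n).
\end{equation}
Over the real numbers the answer is classical. If $\mu$ has infinite support, a solution exists precisely when $n\le 2m-1$. In the extreme case, the Gauss rule, the $y_i$ are the zeros of the $m$th orthogonal polynomial of $\mu$.

The most familiar measures have rational moments, so \eqref{eq-system} is also a Diophantine system. It appeared in this form in Hausdorff's simplification \cite{Hau09} of Hilbert's solution of Waring's problem. Hausdorff needed a rational solution for the weight $e^{-x^2}/\sqrt\pi$, and he found one with $m=n+1$. Sawa and Uchida \cite{SU19,SU20} raised the problem of deciding for which pairs $(m,n)$ rational solutions exist, both for Hausdorff's weight and for the other classical weights; see also \cite[Problem~1.1]{Saw}. The problem is to determine the following quantity.

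\begin{definition}\label{def-N}
For a probability measure $\mu$ with rational moments, $N_\mu(n)$ is the least $m$ for which \eqref{eq-system} has a solution with all $\lambda_i,y_i\in\QQ$.
\end{definition}

Earlier nonexistence results start at the Gauss rule and move away from it one degree at a time. The case $n=2m-1$ concerns rational zeros of orthogonal polynomials. For the Hermite and Legendre polynomials these are governed by old results of Schur and Holt (see \cite{Saw}). When $n=2m-2$, the possible sets of nodes form a one-parameter family, and the problem becomes one about rational points on curves. Sawa and Uchida studied these curves through discriminants \cite{SU19} and Christoffel--Darboux kernels \cite{SU20}. Apart from the smallest values of $m$, they excluded $n=2m-2$ for Hausdorff's weight and for the uniform and exponential measures \cite[Theorem~1.4]{SU20}. Matsumura \cite{Mat22} carried this study over to the Bessel polynomials. As far as we know, the best lower bounds for these measures have remained of the form $N_\mu(n)\ge n/2+O(1)$.

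We show that the truth lies at the other end of the range. For Hausdorff's weight we obtain a complete answer, $N_\mu(n)=n$ (Theorem~\ref{thm-hausdorff}). For every classical weight with rational parameters we prove that $N_\mu(n)=n-O(\log n)$. This determines the asymptotics in all cases, although not the exact value. Table~\ref{table-bounds} collects the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Measure & Lower bound for $N_\mu(n)$ & Reference\\\hline
$e^{-x^2}dx/\sqrt\pi$ & $n$ & Theorem~\ref{thm-hausdorff}\\
Normal, rational mean and variance & $n-2$ & Proposition~\ref{prop-normal}\\
Uniform on $[0,1]$ & $n+1-3\lfloor\log_2(n+1)\rfloor$ & Proposition~\ref{prop-uniform}\\
Exponential & $n-(1+o(1))\log n/\log\log n$ & Proposition~\ref{prop-exp}\\
Gamma or beta, rational parameters & $n-O(\log n)$ & Corollary~\ref{cor-N}\\\hline
\end{tabular}
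\caption{\label{table-bounds}Lower bounds for the number of rational nodes. In every case $N_\mu(n)\le n$.}
\end{table}

Behind these bounds is a general principle. A count of parameters suggests that each node in \eqref{eq-system} is worth two degrees of exactness, one for its weight and one for its position. Our main theorem says that a rational node is worth only one, up to a total error that is logarithmic. The same holds for algebraic nodes of bounded degree, and for nodes on an arithmetic progression, even if its step and origin are chosen freely.

The reason is $p$-adic. Seen at a fixed $p$-adic scale, the rational numbers fall into a bounded number of clusters. A polynomial with rational zeros therefore resembles one with only a few distinct zeros. We prove that a polynomial with few distinct zeros cannot be even approximately orthogonal to many powers of $x$. Two features of the classical measures enter this proof: the coefficients of their continued fractions multiply to ratios of factorials, and their densities satisfy first-order differential equations.

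\begin{center}---------\end{center}

Section~\ref{sec-main} states the main theorem and reduces it to a $p$-adic estimate. Section~\ref{sec-cor} draws the consequences and gives the sharper results available for particular measures, including the solution for Hausdorff's weight and an application to Hilbert identities. In Section~\ref{sec-estimate} we prove the estimate and describe how the argument relates to earlier ones.

\section{Definitions and the Main Theorem}\label{sec-main}

Given a probability measure $\mu$ with infinite support and rational moments, let $L$ be the linear functional defined by $L(x^k)=\mu_k$. It acts on polynomials over any field of characteristic zero.

\begin{definition}\label{def-rule}
A \emph{rule of degree $n$} for $\mu$ is a solution of \eqref{eq-system} in complex numbers, with distinct \emph{nodes} $y_1,\ldots,y_m$ and arbitrary \emph{weights} $\lambda_1,\ldots,\lambda_m$. Its \emph{excess} is $d=n-m$, and its \emph{node polynomial} is $F=\prod_i(x-y_i)$.
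\end{definition}

Since $F$ vanishes at the nodes, we have
\begin{equation}\label{eq-orth}
L(Fg)=0\qquad\text{whenever }\deg g\le d.
\end{equation}
This is the only property of a rule that our lower bounds use. As $L(F\overline F)>0$, it implies $n\le 2m-1$.

\begin{definition}\label{def-classical}
A \emph{classical law} is one of the following probability measures, where $\alpha$ and $\beta$ are positive rational numbers and $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$:
\begin{enumerate}
\item the \emph{normal law}, with density proportional to $e^{-x^2/2}$, for which $\mu_{2k}=2^k(\frac12)_k$ and $\mu_{2k+1}=0$;
\item a \emph{gamma law}, with density proportional to $x^{\alpha-1}e^{-x}$ on $(0,\infty)$, for which $\mu_k=(\alpha)_k$;
\item a \emph{beta law}, with density proportional to $x^{\alpha-1}(1-x)^{\beta-1}$ on $(0,1)$, for which $\mu_k=(\alpha)_k/(\alpha+\beta)_k$.
\end{enumerate}
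\end{definition}

Up to affine changes of variable, these are the Hermite, Laguerre and Jacobi weights with rational parameters.

\begin{definition}\label{def-grid}
Let $\mathbb A_D$ be the set of algebraic numbers of degree at most $D$ over $\QQ$. A \emph{$D$-grid} is a set of the form $a\mathbb A_D+b$, where $a,b\in\CC$ and $a\ne0$.
\end{definition}

For example, $\QQ$ is a $1$-grid, every arithmetic progression is contained in a $1$-grid, and the union of all quadratic fields is a $2$-grid. Our main result is the following.

\begin{theorem}\label{thm-main}
For every classical law $\mu$ and every $D\ge1$ there is a constant $C=C(\mu,D)$ with the following property. If a rule of degree $n$ for $\mu$ has $m\ge2$ nodes, and all but at most $t$ of them lie in one $D$-grid, then
\[
n\le m+t+C\log m.
\]
\end{theorem}

The constant does not depend on the grid or on $t$. Since affine maps take $D$-grids to $D$-grids, the theorem also holds for affine images of the classical laws.

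Theorem~\ref{thm-main} follows from an approximation lemma and an estimate for $L$, both $p$-adic. Let $\CC_p$ be the completed algebraic closure of $\QQ_p$. From now on $|\cdot|$ denotes its absolute value, normalized by $|p|=1/p$. Every countable subfield of $\CC$ embeds in $\CC_p$, so we may regard the nodes of a rule as elements of $\CC_p$. The moments being rational, \eqref{eq-orth} then holds for $g\in\CC_p[x]$. For $f=\sum f_kx^k\in\CC_p[x]$ and $\rho>0$, put
\[
|f|_\rho=\max_k|f_k|\rho^k .
\]
This norm is ultrametric and, by Gauss's lemma, multiplicative.

The lemma says that a multiplier of small degree can collapse each cluster of zeros to a point, with an error that is independent of the size of the cluster.

\begin{lemma}\label{lem-collapse}
Let $\rho>0$ and $0<\theta<1$, and let $R\subset\CC_p$ be finite. Suppose that the zeros of a nonzero polynomial $F$ are divided into \emph{distant} zeros $y$, satisfying $|y|\ge\rho/\theta$, and, for each $r\in R$, a cluster of $a_r\ge0$ zeros satisfying $|y-r|\le\theta\rho$. Let $\ell\ge0$ be an integer, and put $W=\prod_{r\in R}(x-r)^{a_r+\ell}$. Then there is a polynomial $g$ such that
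\[
|Fg-W|_\rho\le\theta^{\ell+1}|W|_\rho,\qquad \deg g\le(\#R+1)\ell .
\]
If there are no distant zeros, we may take $\deg g\le\#R\cdot\ell$.
\end{lemma}

\begin{proof}
Let $E(z)=\prod_{j=1}^a(1-u_jz)$, where all $|u_j|\le\delta$, and let $E^*$ be the Taylor polynomial of order $\ell$ of $1/E$. Then
\begin{equation}\label{eq-EE}
E(z)E^*(z)=1+\sum_{\ell<i\le a+\ell}c_iz^i,\qquad |c_i|\le\delta^i,
\end{equation}
because $c_i$ is a homogeneous polynomial of degree $i$ in the $u_j$ with integer coefficients.

Up to a constant factor, $F=F_\infty\prod_rF_r$. Here $F_\infty$ is the product of $1-x/y$ over the distant zeros, and $F_r$ is the product of $x-y$ over the cluster at $r$. Taking $z=x$ and $u_j=1/y_j$ in \eqref{eq-EE} gives a polynomial $g_\infty$ of degree at most $\ell$ with $|F_\infty g_\infty-1|_\rho\le\theta^{\ell+1}$. If there are no distant zeros, then $g_\infty=1$.

For the cluster at $r$, take $z=1/(x-r)$ and $u_j=y_j-r$, and multiply \eqref{eq-EE} by $(x-r)^{a_r+\ell}$. Since $|x-r|_\rho\ge\rho$, we obtain a polynomial $g_r$ of degree $\ell$ with
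\[
|F_rg_r-(x-r)^{a_r+\ell}|_\rho\le\theta^{\ell+1}|x-r|_\rho^{a_r+\ell}.
\]
Multiplying these approximations proves the lemma, with $g$ a constant multiple of $g_\infty\prod_rg_r$.
\end{proof}

To state the estimate, fix a classical law and an odd prime $p$ that does not divide the denominators of its parameters. Put
\begin{equation}\label{eq-rho}
\omega=p^{-1/(p-1)},\qquad
\rho_0=\begin{cases}\omega^{1/2}&\text{for the normal law,}\\ \omega&\text{for a gamma law,}\\ 1&\text{for a beta law,}\end{cases}
\qquad \|f\|=|f|_{\rho_0}.
\end{equation}
The proof of the next theorem occupies Section~\ref{sec-estimate}.

\begin{theorem}\label{thm-estimate}
There is a constant $c=c(\mu,p)$ such that the following hold for every integer $N\ge2$ and every $W\in\CC_p[x]$ of degree at most $N$.
\begin{enumerate}
\item[(i)] $|L(W)|\le N^c\,\|W\|$.
\item[(ii)] If $W$ is nonzero and has at most $\kappa$ distinct zeros, then
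\[
\max_{0\le j\le\kappa}|L(x^jW)|\,\rho_0^{-j}\ge N^{-c}\,\|W\|.
\]
\end{enumerate}
\end{theorem}

Note that $c$ depends neither on $\kappa$ nor on the positions of the zeros.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let the grid be $a\mathbb A_D+b$. Embed in $\CC_p$ the field generated by $a$, $b$, $\mathbb A_D$ and the nodes. Since $\QQ_p$ has only finitely many extensions of degree at most $D$ inside $\CC_p$, the image of $\mathbb A_D$ lies in a finite extension $K$ of $\QQ_p$ that depends only on $p$ and $D$. Put $J=p^{2[K:\QQ_p]}$.

The set of points $y\in aK+b$ with $|y|\le p\rho_0$ is either empty or a translate of $a\Lambda$, where $\Lambda=\{z\in K:|az|\le p\rho_0\}$. Now $\Lambda$ is a fractional ideal of $K$, so $\Lambda/p^2\Lambda$ has $J$ elements. The set is therefore covered by $J$ closed discs of radius $\rho_0/p$.

We may assume that $d\ge t+J$, as otherwise there is nothing to prove. Let
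\[
\ell=\left\lfloor\frac{d-t-J}{J+1}\right\rfloor .
\]
Write $F=F_1F_2$, where the zeros of $F_1$ are the nodes in the grid and $\deg F_2\le t$. Apply Lemma~\ref{lem-collapse} to $F_1$, with $\rho=\rho_0$, $\theta=1/p$ and $\#R\le J$, and multiply the result by $F_2$. This gives a polynomial $g$ of degree at most $(J+1)\ell$, and a nonzero polynomial $W$ of degree at most $m+J\ell$ with at most $t+J$ distinct zeros, such that
\[
\|Fg-W\|\le p^{-\ell-1}\|W\|.
\]
For $0\le j\le t+J$ we have $\deg(x^jg)\le d$, so $L(x^jW)=L(x^j(W-Fg))$ by \eqref{eq-orth}. The polynomial $x^j(W-Fg)$ has degree at most $n$. The two parts of Theorem~\ref{thm-estimate}, with $N=n$, now give
\[
n^{-c}\|W\|\le\max_{0\le j\le t+J}|L(x^jW)|\,\rho_0^{-j}\le n^c\,p^{-\ell-1}\|W\|.
\]
Hence $\ell+1\le2c\log_pn$, and so $d<t+J+2c(J+1)\log_pn$. Since $n<2m$, the theorem follows.
\end{proof}

\section{Corollaries and Extensions}\label{sec-cor}

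We first combine Theorem~\ref{thm-main} with a matching construction. We then turn to measures for which $L(W)$ can be evaluated explicitly. In those cases Theorem~\ref{thm-estimate} is not needed, and the bounds are sharper.

\subsection{The least number of rational nodes}

The following perturbation of the Gauss rule shows that Theorem~\ref{thm-main} is sharp up to its logarithmic term. The method is that of Hausdorff, except that $t$ nodes are left free.

\begin{proposition}\label{prop-construction}
Let $\mu$ have infinite support and rational moments, and let $1\le t\le m$. There is a rule of degree $m+t-1$ with positive weights and $m$ real nodes, of which at least $m-t$ are rational. If $t=1$, all nodes and weights can be taken rational. In particular, $N_\mu(n)\le n$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $z_1,\ldots,z_m$ be the nodes of the Gauss rule and $w_1,\ldots,w_m>0$ its weights. Given a monic polynomial $F_1$ of degree $m-t$, the conditions
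\begin{equation}\label{eq-linear}
L(x^jF_1F_2)=0\qquad(0\le j<t)
\end{equation}
form a linear system for the lower coefficients of a monic polynomial $F_2$ of degree $t$. Its matrix is $(L(x^{i+j}F_1))_{0\le i,j<t}$. When $F_1=\prod_{i>t}(x-z_i)$, the Gauss rule expresses this matrix as $V^{T}\operatorname{diag}(w_iF_1(z_i))_{i\le t}V$, where $V$ is the Vandermonde matrix of $z_1,\ldots,z_t$. It is thus invertible, and the solution is $F_2=\prod_{i\le t}(x-z_i)$.

Now replace $z_{t+1},\ldots,z_m$ by nearby rational numbers. The solution $F_2$ then has rational coefficients and, by continuity, $F=F_1F_2$ still has $m$ distinct real zeros. The unique weights at these zeros that satisfy \eqref{eq-system} for $k<m$ are close to the $w_i$, hence positive. Division by $F$, together with \eqref{eq-linear}, shows that the rule has degree $m+t-1$. If $t=1$, the zero of $F_2$ is rational, and therefore so are the weights.
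\end{proof}

\begin{corollary}\label{cor-N}
Let $\mu$ be an affine image of a classical law, with rational moments. There is a constant $C$ such that
\[
n-C\log n\le N_\mu(n)\le n\qquad(n\ge2).
\]
\end{corollary}

\begin{proof}
A solution of \eqref{eq-system} with $m=N_\mu(n)$ has distinct nodes, and $2\le m\le n$. Apply Theorem~\ref{thm-main} with $D=1$ and $t=0$.
\end{proof}

The same lower bound holds for nodes on any arithmetic progression. Rules of this kind for the normal law, with the step as a free parameter, are the one-dimensional velocity sets of the lattice Boltzmann method (see e.g.\ \cite{YGKY19}). Thus no choice of the step or of the occupied sites reduces the number of velocities below $n-O(\log n)$.

At the other extreme, applying Theorem~\ref{thm-main} to the Gauss rule gives a statement about zeros.

\begin{corollary}\label{cor-zeros}
For $m\ge2$, a $D$-grid contains at most $1+C(\mu,D)\log m$ zeros of the $m$th orthogonal polynomial of a classical law $\mu$.
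\end{corollary}

\subsection{Hausdorff's equations}

For Hausdorff's weight there is no error term.

\begin{theorem}\label{thm-hausdorff}
Let $m,n\ge1$. The system
\[
\sum_{i=1}^m\lambda_i\,y_i^k=\frac1{\sqrt\pi}\int_{-\infty}^\infty x^ke^{-x^2}\,dx\qquad(k=0,1,\ldots,n)
\]
has a rational solution if and only if $m\ge n$. In that case it has one with distinct $y_i$ and positive $\lambda_i$.
\end{theorem}

\begin{proof}
If $m\ge n$, use Proposition~\ref{prop-construction} with $t=1$. If there were a solution with $m<n$, merging equal nodes would give a rule with rational nodes and excess $d\ge1$. Let $F$ be its node polynomial.

Take $p=2$ and $\rho=\sqrt2$. The odd moments vanish and $\mu_{2k}=(2k-1)!!/2^k$, so $|\mu_k|=\rho^k$ for even $k$. In particular $|L(f)|\le|f|_\rho$ for all $f$. A rational number $y$ has either $|y|\le1$ or $|y|\ge2$. Hence Lemma~\ref{lem-collapse} applies with $R=\{0\}$, $\theta=1/\sqrt2$ and $\ell=0$. It gives a constant $g$ and an exponent $a$ with $|gF-x^a|_\rho<\rho^a$. Choose $j\in\{0,1\}$ so that $a+j$ is even. By \eqref{eq-orth},
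\[
\rho^{a+j}=|L(x^{a+j})|=|L(x^j(x^a-gF))|<\rho^{a+j},
\]
a contradiction.
\end{proof}

The variance matters here. For the centered normal law of variance $3$, the nodes $-3,0,3$ with weights $\frac16,\frac23,\frac16$ form a rule of degree $5$, whose excess is $2$. No rational variance allows more.

\begin{proposition}\label{prop-normal}
A rule for the standard normal law with all nodes in $\mathbb A_3$ has excess at most $2$. Consequently, $n-2\le N_\mu(n)\le n$ for every nondegenerate normal law $\mu$ with rational mean and variance, and every $n\ge1$.
\end{proposition}

\begin{proof}
Translate the law and the nodes by $1$. The moments become the numbers $I_k$ of involutions of a $k$-element set, with $I_0=I_1=1$ and $I_{k+1}=I_k+kI_{k-1}$. Their $2$-adic valuations are known \cite{KK10}, and we derive the part that we need. Suppose that $I_{4i}=2^iu$ and $I_{4i+1}=2^iv$ with $u,v$ odd. Then
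\[
2^{-i}I_{4i+2}=(4i+1)u+v\quad\text{and}\quad 2^{-i}I_{4i+3}=(4i+1)u+(4i+3)v
\]
are even, while
\[
2^{-i}I_{4i+5}\equiv2^{-i}I_{4i+4}=(4i+1)(4i+4)u+2(4i+3)v\equiv2\pmod 4 .
\]
Take $p=2$ and $\rho=2^{-1/4}$. By induction $|I_k|\le\rho^{k-1}$, with equality when $k\equiv1\pmod4$. In particular $|L(f)|\le|f|_\rho/\rho$.

No element of $\mathbb A_3$ has absolute value $\rho$, since that would require a ramification index divisible by $4$. Lemma~\ref{lem-collapse} therefore applies with $R=\{0\}$, $\ell=0$ and some $\theta<1$, and again $|gF-x^a|_\rho<\rho^a$ for a constant $g$. If $d\ge3$, choose $j\in\{0,1,2,3\}$ with $a+j\equiv1\pmod4$. Then $\rho^{a+j-1}=|L(x^j(x^a-gF))|<\rho^{a+j-1}$, which is impossible.

For the last assertion, note that standardizing $\mu$ takes rational nodes into $\mathbb A_2$.
\end{proof}

\subsection{The uniform and exponential measures}

For the uniform measure on $[0,1]$, the prime $2$ is especially convenient. The rational numbers cluster at $0$, $1$ and $\infty$, and so $L(W)$ is a beta integral.

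\begin{proposition}\label{prop-uniform}
For the uniform measure $\mu$ on $[0,1]$ and all $n\ge1$,
\[
N_\mu(n)\ge n+1-3\lfloor\log_2(n+1)\rfloor .
\]
\end{proposition}

\begin{proof}
Consider a rule with rational nodes and excess $d\ge0$. Apply Lemma~\ref{lem-collapse} with $p=2$, $\rho=1$, $\theta=1/2$, $R=\{0,1\}$ and $\ell=\lfloor d/3\rfloor$. Then $\deg g\le d$, and $W=x^a(x-1)^b$ with $a+b\le n$. The number $L(W)=\pm a!\,b!/(a+b+1)!$ is the reciprocal of an integer, so $|L(W)|\ge1$. On the other hand, $\mu_k=1/(k+1)$ gives
\[
|L(W)|=|L(W-Fg)|\le2^{\lfloor\log_2(n+1)\rfloor}\,2^{-\ell-1}.
\]
Hence $d+1\le3(\ell+1)\le3\lfloor\log_2(n+1)\rfloor$.
\end{proof}

For example, degree $1000$ can be reached with $501$ real nodes, but it requires at least $974$ rational ones.

For the exponential measure $e^{-x}dx$, whose moments are $k!$, it pays to let the prime grow with $n$.

\begin{proposition}\label{prop-exp}
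Consider a rule of degree $n$ for the exponential measure, with all nodes in $\mathbb A_D$. If $p$ is a prime with $p\ge D(2+\log_p(n+1))$, then $d\le p-2$. In particular, for fixed $D$,
\[
m\ge n-(D+o(1))\frac{\log n}{\log\log n}.
\]
\end{proposition}

\begin{proof}
Write $v(y)=-\log_p|y|$. Each node has either $v(y)\le0$ or $v(y)\ge1/D$. Let $a$ be the number of nodes of the second kind, and rescale the node polynomial to
\[
\prod_{v(y)>0}(x-y)\prod_{v(y)\le0}(1-x/y)=\sum_kc_kx^k .
\]
Then $v(c_k)\ge0$ for all $k$, $v(c_a)=0$, and $v(c_{a-i})\ge i/D$ for $1\le i\le a$.

Suppose that $d\ge p-1$, and choose $0\le j\le p-1$ so that $q=a+j\equiv-1\pmod p$. Then $q\le n$, and \eqref{eq-orth} with $g=x^j$ gives, after division by $q!$,
\[
c_a+\sum_{i\ge1}c_{a+i}\,(q+1)_i+\sum_{i=1}^a\frac{c_{a-i}}{(q-i+1)_i}=0 .
\]
The terms of the first sum have positive valuation, since $p$ divides $q+1$. So do the terms of the second sum with $i<p$, whose denominators are prime to $p$. For $i\ge p$, Lemma~\ref{lem-factorials} below gives
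\[
v\big((q-i+1)_i\big)\le v(i!)+\log_p(n+1)<\frac{i}{p-1}+\log_p(n+1)\le\frac ip\big(2+\log_p(n+1)\big)\le\frac iD .
\]
These terms thus have positive valuation too, which contradicts $v(c_a)=0$. The last assertion follows from the prime number theorem.
\end{proof}

Our arguments work at one prime at a time, and they do not decide the following.

\begin{problem}
Is $n-N_\mu(n)$ bounded for the uniform measure, or for the exponential measure?
\end{problem}

\subsection{Hilbert identities in two variables}

Hausdorff's purpose was to write powers of a sum of squares as rational combinations of powers of linear forms. Let $H(k)$ be the least number of terms in an identity
\begin{equation}\label{eq-hilbert}
(X^2+Y^2)^k=\sum_{j=1}^m\lambda_j(a_jX+b_jY)^{2k},\qquad\lambda_j,a_j,b_j\in\QQ .
\end{equation}
Reznick \cite[Theorem~4.10 and Corollary~5.6]{Rez10} showed that $k+1\le H(k)\le2k$, and that the lower bound is attained exactly when $\tan\frac\pi{k+1}$ is rational. Here too the upper bound is close to the truth.

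\begin{theorem}\label{thm-hilbert}
Let $s_2(k)$ be the sum of the binary digits of $k\ge1$. Then
\[
2k+2-2s_2(k)\le H(k)\le2k .
\]
In particular, $H(k)=2k$ when $k$ is a power of two.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. We may take $a_j,b_j$ to be coprime integers, and we may assume that $d=2k-m\ge1$. Put $Z=X+\mathrm iY$ and $\bar Z=X-\mathrm iY$, where $\mathrm i^2=-1$. The form $a_jX+b_jY$ is proportional to $Z+y_j\bar Z$, where $y_j=(a_j+\mathrm ib_j)/(a_j-\mathrm ib_j)$. The left side of \eqref{eq-hilbert} is $Z^k\bar Z^k$. Comparing coefficients, we find weights $\lambda_j'$ such that $\sum_j\lambda_j'f(y_j)$ is the coefficient of $x^k$ in $f$, whenever $\deg f\le2k$. So, with $F=\prod_j(x-y_j)$, the coefficient of $x^k$ in $Fg$ vanishes whenever $\deg g\le d$.

Take $p=2$. Since $4$ does not divide $a_j^2+b_j^2$, we have $|a_j-\mathrm ib_j|\ge2^{-1/2}$. As $y_j-1=2\mathrm ib_j/(a_j-\mathrm ib_j)$, it follows that $|y_j-1|\le2^{-1/2}$. Apply Lemma~\ref{lem-collapse} with $\rho=1$, $\theta=2^{-1/2}$, $R=\{1\}$ and $\ell=d-1$. There are no distant zeros, so we obtain $g$ of degree at most $d-1$ with
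\[
|Fg-(x-1)^{2k-1}|_1\le2^{-d/2}.
\]
The coefficient of $x^k$ gives $|\binom{2k-1}k|\le2^{-d/2}$. By Legendre's formula, the exponent of $2$ in $\binom{2k-1}k=\frac12\binom{2k}k$ is $s_2(k)-1$. Hence $d\le2s_2(k)-2$.
\end{proof}

\section{The Central Estimate}\label{sec-estimate}

It remains to prove Theorem~\ref{thm-estimate}. Throughout this section, $\mu$, $p$, $\omega$ and $\rho_0$ are as in \eqref{eq-rho}, and $N\ge2$. We write $X\lesssim Y$ if $X\le N^cY$ for a constant $c$ depending only on $\mu$ and $p$.

\subsection{Preliminaries}

The radius $\rho_0$ is dictated by the $p$-adic size of factorials.

\begin{lemma}\label{lem-factorials}
For $i\ge0$ we have $\omega^i\le|i!|\le p(i+1)\omega^i$, and $|(\gamma)_i|\le|i!|$ for every $\gamma\in\ZZ_p$. If $\gamma=a/b$, where $a$ and $b$ are positive integers and $p\nmid b$, then also $|(\gamma)_i|\ge|i!|/(a+bi)$.
\end{lemma}

\begin{proof}
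We may assume $i\ge1$. The exponent of $p$ in $i!$ is $(i-s_p(i))/(p-1)$, where the digit sum $s_p(i)$ lies between $1$ and $(p-1)(1+\log_pi)$. This gives the bounds for $|i!|$. Next, $(\gamma)_i/i!=\binom{\gamma+i-1}i$ lies in $\ZZ_p$. Finally, at most $\lfloor i/p^j\rfloor+1$ of the integers $a,a+b,\ldots,a+(i-1)b$ are divisible by $p^j$, and none is when $p^j>a+bi$. Summing over $j\ge1$ proves the last inequality.
\end{proof}

In particular, if $\gamma$ is one of $1,\frac12,\alpha,\beta,\alpha+\beta$, then
\begin{equation}\label{eq-poch}
\omega^i\lesssim|(\gamma+j)_i|\lesssim\omega^i\qquad(0\le i,j\le2N).
\end{equation}
The formulas in Definition~\ref{def-classical} therefore give
\begin{equation}\label{eq-moments}
|\mu_k|\lesssim\rho_0^k\qquad(0\le k\le N).
\end{equation}
This proves part (i) of Theorem~\ref{thm-estimate}.

For the rest of the section, fix a nonzero polynomial $W$ of degree at most $N$, and put $\nu_j=L(x^jW)$. We first prove part (ii) with $N$ in place of $\kappa$.

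\begin{lemma}\label{lem-hankel}
We have $\|W\|\lesssim\max_{0\le j\le N}|\nu_j|\rho_0^{-j}$.
\end{lemma}

\begin{proof}
Let $P_k$ be the monic orthogonal polynomials of $\mu$, and let $h_k=L(P_k^2)$. (Thus $P_k$ is the denominator of the $k$th convergent of the Jacobi continued fraction of $\mu$, and $h_k$ is a product of its partial numerators.) We have $P_0=h_0=1$. For $k\ge1$, the standard formulas \cite[Chapters IV and V]{Sze75} read as follows in the normal, gamma and beta cases, respectively:
\begin{align*}
P_k&=\sum_i(-1)^i\binom k{2i}2^i(\tfrac12)_i\,x^{k-2i},&h_k&=k!\,;\\
P_k&=\sum_i(-1)^i\binom ki(\alpha+k-i)_i\,x^{k-i},&h_k&=k!\,(\alpha)_k\,;\\
P_k&=\sum_i(-1)^i\binom ki\frac{(\alpha+k-i)_i}{(\alpha+\beta+2k-1-i)_i}\,x^{k-i},&h_k&=\frac{k!\,(\alpha)_k(\beta)_k}{(\alpha+\beta+k-1)_k(\alpha+\beta)_{2k}}.
\end{align*}
In each case \eqref{eq-poch} gives $\|P_k\|\lesssim\rho_0^k$ and $\rho_0^{2k}\lesssim|h_k|$ for $k\le N$. The lemma now follows from
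\[
W=\sum_{k=0}^N\frac{L(WP_k)}{h_k}P_k\qquad\text{and}\qquad|L(WP_k)|\le\|P_k\|\max_{0\le j\le N}|\nu_j|\rho_0^{-j}.\qedhere
\]
\end{proof}

We must now bound $\nu_0,\ldots,\nu_N$ in terms of $\nu_0,\ldots,\nu_\kappa$. We do this on a thin annulus that lies just outside the circle of radius $\rho_0$ and avoids the zeros of $W$. Put $\tau=p^{1/(3N(N+1))}$, and note that
\begin{equation}\label{eq-tau}
\sup_{i\ge0}\,(i+1)\tau^{-i}\le1+1/\log\tau\lesssim1 .
\end{equation}
The $N+1$ intervals $[\rho_0\tau^{3i+1},\rho_0\tau^{3i+3}]$, for $0\le i\le N$, are disjoint. One of them therefore contains the absolute value of no zero of $W$. Write this interval as $I=[\rho/\tau,\rho\tau]$. For every $\sigma\in I$,
\begin{equation}\label{eq-radii}
\rho_0\tau\le\sigma\le\rho_0\,p^{1/N}\qquad\text{and hence}\qquad\|W\|\le|W|_\sigma\le p\,\|W\|.
\end{equation}

Let $\cA$ be the ring of Laurent series $f=\sum_{k\in\ZZ}f_kx^k$ over $\CC_p$ such that $|f_k|\sigma^k\to0$ as $k\to\pm\infty$, for every $\sigma\in I$. Each norm $|f|_\sigma=\max_k|f_k|\sigma^k$ is multiplicative on $\cA$, and $\cA$ is complete for the norm $|f|_I=\max_{\sigma\in I}|f|_\sigma$ (see e.g.\ \cite[Chapter~8]{Ked10}). Clearly $|f'|_\sigma\le|f|_\sigma/\sigma$. Factoring $W$ into linear factors shows that
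\begin{equation}\label{eq-unit}
W=w\,x^q(1+E),\qquad w\in\CC_p^\times,\quad|E|_I<1,
\end{equation}
where $q\ge0$ is the number of zeros $y$ with $|y|<\rho/\tau$, counted with multiplicity. Thus $W$ is invertible in $\cA$.

\subsection{Inverting the Pearson operator}

Integration by parts gives Pearson's relation
\begin{equation}\label{eq-pearson}
L(\phi G'+\psi G)=0\qquad\text{for every polynomial }G.
\end{equation}
Here $(\phi,\psi)$ is $(1,-x)$ for the normal law, $(x,\alpha-x)$ for a gamma law, and $(x(1-x),\alpha-(\alpha+\beta)x)$ for a beta law. Define an operator on $\cA$ by
\[
\cD f=(\phi f)'-\psi f .
\]
It satisfies $|\cD f|_\sigma\lesssim|f|_\sigma$ for $\sigma\in I$. The next lemma reverses this inequality, modulo the kernel of $\cD$.

In the beta case we put $s=\alpha+\beta$ and
\[
U=(1-1/x)^\beta=\sum_{i\ge0}\binom\beta i(-x)^{-i}.
\]
The coefficients of $U$ lie in $\ZZ_p$, and every $\sigma\in I$ exceeds $1$. Hence $U\in\cA$ and $|U-1|_I<1$.

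\begin{lemma}\label{lem-inverse}
Let $f\in\cA$.
\begin{enumerate}
\item[(i)] For the normal law, a gamma law, or a beta law with $s\notin\ZZ$, we have $|f|_\rho\lesssim|\cD f|_I$.
\item[(ii)] For a beta law with $s\in\ZZ$, there is $\lambda\in\CC_p$ such that $|\phi f-\lambda x^sU|_\rho\lesssim|\cD f|_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\cD f$. For the normal law, $g_{k+1}=f_k+(k+2)f_{k+2}$ for all $k\in\ZZ$. Iterating this relation gives
\[
f_k=\sum_{i\ge0}(-2)^i(\tfrac k2+1)_i\,g_{k+2i+1}.
\]
Indeed, by Lemma~\ref{lem-factorials}, the remainder after $i$ steps has absolute value at most $p(i+1)\rho_0^{2i}\rho^{-k-2i}|f|_\rho$, which tends to $0$. The same lemma, with \eqref{eq-tau} and \eqref{eq-radii}, yields
\[
|f_k|\rho^k\le\frac p\rho\,|g|_\rho\,\sup_{i\ge0}\,(i+1)(\rho_0/\rho)^{2i}\lesssim|g|_\rho .
\]
For a gamma law, $g_{k+1}=f_k+(k+2-\alpha)f_{k+1}$. In the same way,
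\[
f_k=\sum_{i\ge0}(-1)^i(k+2-\alpha)_i\,g_{k+i+1},\qquad
|f_k|\rho^k\le\frac p\rho\,|g|_\rho\,\sup_{i\ge0}\,(i+1)(\rho_0/\rho)^{i}\lesssim|g|_\rho .
\]

For a beta law, $\psi/\phi=s/x+U'/U$. Setting $z=\phi f/U=\sum z_kx^k$, we obtain $g=U\cdot(z'-sz/x)$. Therefore
\[
|k-s|\,|z_k|\,\sigma^k\le\sigma\,|g|_\sigma\qquad(k\in\ZZ,\ \sigma\in I).
\]
Write $s=a/b$ in lowest terms, and $k=\pm i$ with $i\ge0$. If $k\ne s$, then $bk-a$ is a nonzero integer and $p\nmid b$, so $|k-s|\ge1/(a+bi)$. Take $\sigma=\rho\tau$ if $k\ge0$, and $\sigma=\rho/\tau$ if $k<0$. By \eqref{eq-tau},
\[
|z_k|\rho^k\le\sigma\,(a+bi)\,\tau^{-i}\,|g|_I\lesssim|g|_I\qquad(k\ne s).
\]
Since $|U|_\rho=1$ and $|\phi|_\rho=\rho^2\ge1$, this proves (i) when $s\notin\ZZ$. When $s\in\ZZ$, it proves (ii) with $\lambda=z_s$.
\end{proof}

\subsection{Bounding the remainder}

\begin{proof}[Proof of Theorem~\ref{thm-estimate}]
Part (i) was proved above. For part (ii), we may assume that $W$ has exactly $\kappa$ distinct zeros. Put
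\[
M=\max_{0\le j\le\kappa}|\nu_j|\rho_0^{-j}.
\]
We must show that $\|W\|\lesssim M$.

Since \eqref{eq-moments} holds for every $N$, the numbers $|\mu_k|\rho_0^{-k}$ grow at most polynomially in $k$. Hence the series $S=\sum_{k\ge0}\mu_kx^{-k-1}$ belongs to $\cA$. For $j\ge0$, the coefficient of $x^{-j-1}$ in $\cD S$ is $-L(\phi\cdot(x^j)'+\psi x^j)$, which vanishes by \eqref{eq-pearson}. So $\cD S$ is a polynomial. Separating the negative powers of $x$ in $WS$, write
\[
WS=P+T,\qquad T=\sum_{j\ge0}\nu_jx^{-j-1},
\]
where $P$ is a polynomial. Let $T_0=\sum_{j=0}^{\kappa}\nu_jx^{-j-1}$, so that $|T_0|_I\le M/\rho_0$.

Let $B$ be the monic polynomial of degree $\kappa$ having the same zeros as $W$. Then $A=BW'/W$ is a polynomial of degree less than $\kappa$. Consider the operator
\[
\cE f=BW\,\cD(f/W)=B\,\cD f-A\phi f .
\]
It takes polynomials to polynomials, so $\cE T=BW\,\cD S-\cE P$ is a polynomial. Moreover, $\cE$ raises exponents of $x$ by at most $\kappa+1$, whereas all exponents in $T-T_0$ are at most $-\kappa-2$. Thus $\cE(T-T_0)$ contains only negative powers of $x$. It follows that $\cE T$ is the polynomial part of $\cE T_0$, and hence $|\cE T|_\sigma\le|\cE T_0|_\sigma$ for $\sigma\in I$. Dividing by $|BW|_\sigma$ and using \eqref{eq-radii}, we get
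\begin{equation}\label{eq-key}
|\cD(T/W)|_\sigma\le|\cD(T_0/W)|_\sigma\lesssim\frac M{\|W\|}\qquad(\sigma\in I).
\end{equation}

We claim that
\begin{equation}\label{eq-T}
|T|_\rho\lesssim M .
\end{equation}
In case (i) of Lemma~\ref{lem-inverse}, this follows from \eqref{eq-key} and \eqref{eq-radii} on taking $f=T/W$. In case (ii), the same choice of $f$ gives
\[
\phi T=\lambda x^sUW+\Delta,\qquad|\Delta|_\rho\lesssim M .
\]
By \eqref{eq-unit} and the bound $|U-1|_\rho<1$, the norm $|\lambda x^sUW|_\rho$ is attained by the term of degree $s+q$. This degree is positive, since $\alpha,\beta>0$. But the only term of positive degree in $\phi T=x(1-x)T$ is $-\nu_0x$. Comparing the coefficients of $x^{s+q}$ therefore gives
\[
|\lambda x^sUW|_\rho\le\max\big(\rho\,|\nu_0|,\,|\Delta|_\rho\big)\lesssim M .
\]
Hence $|T|_\rho\le|\phi T|_\rho\lesssim M$, and \eqref{eq-T} holds in this case too.

Finally, for $0\le j\le N$, the bounds \eqref{eq-T} and \eqref{eq-radii} give
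\[
|\nu_j|\rho_0^{-j}\le\rho\,(\rho/\rho_0)^j\,|T|_\rho\le p\rho\,|T|_\rho\lesssim M .
\]
Lemma~\ref{lem-hankel} now shows that $\|W\|\lesssim M$.
\end{proof}

\begin{remark}
The range $0\le j\le\kappa$ in Theorem~\ref{thm-estimate}(ii) cannot be shortened. The orthogonal polynomial $W=P_\kappa$ has $\kappa$ distinct zeros, and $L(x^jP_\kappa)=0$ for $j<\kappa$. It is this exact range that produces the coefficient $1$ in front of $t$ in Theorem~\ref{thm-main}.
\end{remark}

\subsection{Ties to previous arguments}

Relation \eqref{eq-orth} is the elementary half of the Riesz--Shohat theorem, which is also the starting point of \cite{SU19,SU20}. In the language of binary forms it is Sylvester's criterion \cite[Theorem~2.1]{Rez10}. The case $t=1$ of Proposition~\ref{prop-construction} is a version, with positive weights, of Reznick's theorem that a binary form of degree $n$ is a linear combination of at most $n$ powers of linear forms over its field of coefficients \cite[Theorem~4.10]{Rez10}. His proof likewise solves one linear equation for the last node.

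Local obstructions were already used for this problem in \cite{SU19,SU20,Mat22}. There they are applied to curves and polynomials that parametrize the rules with $n\ge2m-2$. The proofs of Theorem~\ref{thm-hausdorff} and Propositions~\ref{prop-normal} and~\ref{prop-exp} are Newton polygon arguments in the same tradition, but they are applied to the linear relations \eqref{eq-orth} themselves. No parametrization is then needed, and all pairs $(m,n)$ are treated together. Lemma~\ref{lem-collapse} extends this reasoning to nodes that form several clusters, where a single dominant term is no longer available.

The ingredients of Section~\ref{sec-estimate} have classical models. Applying the differential equation of $S$ to the remainder $WS-P$, so as to obtain a polynomial of low degree, is Laguerre's device for computing continued fractions \cite{Lag85}. Counting only the distinct zeros of $W$, by way of $W'/W$, is familiar from the Mason--Stothers theorem. The radius $\omega$ and the inversion of first-order operators on annuli are standard in the theory of $p$-adic differential equations developed by Dwork and Robba; see \cite{Ked10}. What we need beyond these is uniformity: the loss must be only a power of $\deg W$, wherever the zeros of $W$ lie.

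Finally, rational designs with \emph{equal} weights have been studied in \cite{MLSU25,CHY26,MSS26}. There the weights impose arithmetic constraints of their own. The bounds proved here allow arbitrary weights, so the obstruction they describe comes from the nodes alone.

\end{document}
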